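\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\iso}{\cong}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\hom}{\mathit{hom}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\PML}{\mathit{PML}}

\begin{document}
\title[Random Lefschetz fibrations]{Random Lefschetz fibrations and exotic symplectic structures on Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Lefschetz fibration is determined by its fibre and a list of vanishing cycles, and every list is allowed. The topology of the total space retains little of that list, but its symplectic geometry could retain a great deal. Seidel suggested \cite[Section 2]{biased} that vanishing cycles picked at random should almost always produce a non-standard symplectic structure. Maydanskiy and Seidel \cite{ms} confirmed this in a situation where one vanishing cycle varies, all others are fixed, and the total space is homotopy equivalent to a sphere. In this paper all the vanishing cycles are random, and we prove the statement for Euclidean space.

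As in \cite{ms}, the fibre is the $(A_m)$ Milnor fibre
\[
M_m = \{x_1^2 + \cdots + x_n^2 + x_{n+1}^{m+1} = 1\} \subset \C^{n+1}, \qquad m,n \geq 2.
\]
Mark the $(m+1)$-st roots of unity in the plane, and number them $0,\dots,m$. A \emph{path} will be an embedded arc which joins two marked points and avoids the others. Each path $\delta$ gives a Lagrangian sphere $S_\delta \subset M_m$ \cite{ks}. The braid group acts on isotopy classes of paths. Its generator $\sigma_a$, for $1 \leq a \leq m$, is the half-twist along the straight segment from $a-1$ to $a$.

Choose $r$ words $\beta_1,\dots,\beta_r$ of length $L$ in the letters $\sigma_a^{\pm 1}$, uniformly and independently. Set $\delta_j = \beta_j(\epsilon_j)$, where each $\epsilon_j$ is a straight segment between two marked points. The $\epsilon_j$ are arbitrary, and may depend on the words. Let $E$ be the $(2n+2)$-dimensional total space of the Lefschetz fibration with fibre $M_m$ and vanishing cycles $(S_{\delta_1},\dots,S_{\delta_r})$. The choice of $\epsilon_j$ allows us to prescribe the endpoints of $\delta_j$, and in half of all dimensions that is enough to control the topology:

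\begin{lemma} \label{th:ball}
Suppose that $n$ is even, that $r = m$, and that $\delta_j$ has endpoints $j-1$ and $j$ for every $j$. Then $E$ is diffeomorphic to $\R^{2n+2}$.
\end{lemma}

Our main result concerns symplectic cohomology, which we take with coefficients in $\Z/2$, like all other Floer groups.

\begin{theorem} \label{th:main}
There is a universal constant $C$ such that for all $m,n \geq 2$ and all $r$,
\[
\liminf_{L \rightarrow \infty}\, \mathrm{Prob}\big(SH^*(E) \neq 0 \text{ for every choice of the } \epsilon_j\big) \;\geq\; 1 - m^C (5/6)^{r/8}.
\]
\end{theorem}

\begin{corollary} \label{th:exotic}
Let $n \geq 2$ be even, take $r = m$, and prescribe the endpoints as in Lemma \ref{th:ball}. Then $E$ is diffeomorphic to $\R^{2n+2}$, and
\[
\lim_{m \rightarrow \infty} \liminf_{L \rightarrow \infty}\, \mathrm{Prob}\big(E \text{ is not symplectomorphic to standard } \R^{2n+2}\big) = 1.
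\]
The convergence in $m$ is exponentially fast.
\end{corollary}

The reason for exoticness is the opposite of that in \cite{ms}. There, one random vanishing cycle makes wrapped Floer cohomology vanish. Here, a number of random cycles of order $\log m$ already prevents it from vanishing. Some lower bound on $r$ is necessary: if $r = 2$ and the two paths are not isotopic, both Lefschetz thimbles have zero wrapped Floer cohomology, by \cite[Corollary 6.3 and Lemma 7.2]{ms}.

Exotic Liouville structures on Euclidean space were first found by Seidel and Smith \cite{seidel-smith}, and there are now many constructions \cite{mclean, abouzaid-seidel, simple}. Those examples are designed so that a particular Lagrangian torus or handle calculation can be used. We know of no earlier non-vanishing result that applies to typical vanishing cycles in these dimensions. The closest in spirit may be the work of Colin and Honda \cite{colin-honda} on contact three-manifolds, where sufficiently twisted monodromy forces contact homology to be nonzero.

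The method has limits. For odd $n$, Theorem \ref{th:main} holds, but prescribing endpoints no longer makes $E$ contractible. We do not decide whether different random choices give different exotic structures. The constant $C$ produced by the proof is enormous.

Sections \ref{sec:lefschetz} and \ref{sec:criterion} apply to any Weinstein fibre. They give a partial converse to the vanishing criterion of \cite{ms}: symplectic cohomology is nonzero if a certain canonical morphism vanishes for each half of the list of vanishing cycles. Section \ref{sec:milnor} reduces the study of that morphism in $M_m$ to the case $n = 1$, where Section \ref{sec:triangles} turns it into a question about geodesics in the hyperbolic plane. Sections \ref{sec:laminations} and \ref{sec:random} contain the estimates for random braids, whose main feature is that they are uniform in $m$. Section \ref{sec:conclusion} puts the pieces together.

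\section{Lefschetz fibrations\label{sec:lefschetz}}

Let $M$ be a Weinstein manifold with trivialized anticanonical bundle, and $(V_1,\dots,V_r)$ a collection of graded Lagrangian spheres in it. Let $E$ be the total space of the associated Lefschetz fibration. Write $\B$ for the Fukaya category of closed exact graded Lagrangian submanifolds of $M$, and $\A$ for the directed $A_\infty$-subcategory associated to the $V_j$ \cite{book}. There is an exact functor between derived categories,
\[
\iota: D(\A) \longrightarrow D(\B).
\]
Let $D_{[i,j]} \subset D(\A)$ be the triangulated subcategory generated by $V_i,\dots,V_j$. Directedness means that for $c \in D_{[1,h]}$ and $c' \in D_{[h+1,r]}$,
\begin{equation} \label{eq:directed}
\Hom_{D(\A)}(c,c') \iso \Hom_{D(\B)}(\iota c,\iota c'), \qquad \Hom_{D(\A)}(c',c) = 0,
\end{equation}
where the isomorphism is given by $\iota$.

We use the following description of the wrapped Fukaya category of $E$. Let $K_1,\dots,K_p$ be the cocores of the critical handles of $M$.

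\begin{theorem} \label{th:localization}
There are objects $U_1,\dots,U_p$ of $D(\A)$, with isomorphisms
\[
\Hom^*_{D(\A)}(U_i,c) \iso HF^*(K_i,\iota c)
\]
natural in $c$, such that the derived wrapped Fukaya category of $E$ is the quotient of $D(\A)$ by the subcategory generated by the $U_i$.
\end{theorem}

A description of this kind is originally due to Abouzaid and Seidel. The form above follows from the work of Ganatra, Pardon and Shende \cite[Corollary 1.17 and Theorem 1.20]{gps}, see also \cite{sylvan}. The Lefschetz thimbles span a copy of $\A$ which generates the partially wrapped category of $E$, with a fibre as the stop. Removing the stop divides that category by the linking discs $U_i$. These are obtained by transporting the $K_i$ along an arc around the stop, so their Floer cohomology with thimbles is computed in the fibre.

Wrapped Floer cohomology groups are unital modules over $SH^*(E)$ \cite{ritter}. Hence $SH^*(E) \neq 0$ as soon as the quotient in Theorem \ref{th:localization} has a nonzero object.

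For a Lagrangian sphere $V$ and an object $X$ of $D(\B)$, the twisted object $T_V X$ is the cone of the evaluation map $\hom(V,X) \otimes V \rightarrow X$. If $X$ is a Lagrangian submanifold, $T_VX$ is isomorphic to its image under the Dehn twist $\tau_V$ \cite[Theorem 17.16]{book}. The canonical morphism $s: X \rightarrow T_VX$ satisfies
\begin{equation} \label{eq:ghost}
s \circ f = 0 \text{ for all } f \in \Hom^*(V,X), \qquad
f' \circ s = 0 \text{ for all } f' \in \Hom^*(T_VX,V).
\end{equation}
The first equation holds by definition, and the second follows from it by Poincar\'e duality. (In the language of \cite{bfk}, where such maps are used to bound generation times, $s$ is a ghost map for $V$.) Composing canonical morphisms gives
\[
s_{[i,j]}(X): X \longrightarrow T_{V_i} \cdots T_{V_j} X.
\]
The cone of $s_{[i,j]}(X)$ is isomorphic to $\iota c$ for some $c \in D_{[i,j]}$. This is shown in the proof of \cite[Proposition 6.2]{ms}, by writing out the iterated cone.

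\section{A non-vanishing criterion\label{sec:criterion}}

Let $\mathcal{S}$ be a nonempty class of nonzero objects of $D(\B)$, closed under isomorphism, shifts, and the twists $T_{V_j}$.

\begin{proposition} \label{th:criterion}
Suppose that there is an $h$ such that $s_{[1,h]}(X) = 0$ and $s_{[h+1,r]}(X) = 0$ for all $X \in \mathcal{S}$. Then $SH^*(E) \neq 0$.
\end{proposition}

\begin{proof}
The argument is an Eilenberg swindle. The cone of a zero morphism splits. Hence, given $X \in \mathcal{S}$, each of the two categories $D_{[1,h]}$ and $D_{[h+1,r]}$ contains an object whose image under $\iota$ is $X \oplus X'$ for some $X' \in \mathcal{S}$. Start with any $Y_0 \in \mathcal{S}$, and apply this fact repeatedly in both directions. We get objects $Y_t \in \mathcal{S}$ and $c_t \in D(\A)$, for all $t \in \Z$, such that
\[
\iota c_t \iso Y_t \oplus Y_{t+1}, \qquad
c_t \in \begin{cases} D_{[1,h]} & \text{for odd $t$,} \\ D_{[h+1,r]} & \text{for even $t$.} \end{cases}
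\]
For $N \geq 1$, let $P_N$ be the direct sum of the $c_t$ with $t$ odd and $|t| < 2N$. Let $Q_N$ be the direct sum of those with $t$ even and $|t| \leq 2N$. Then
\[
\iota P_N \iso \bigoplus_{t=-2N+1}^{2N} Y_t, \qquad
\iota Q_N \iso \bigoplus_{t=-2N}^{2N+1} Y_t.
\]
By \eqref{eq:directed}, the inclusion of the first sum into the second lifts to a unique morphism $d_N: P_N \rightarrow Q_N$. Let $C_N$ be its cone. The $d_N$ commute with the inclusions $P_N \rightarrow P_{N+1}$ and $Q_N \rightarrow Q_{N+1}$. We can therefore choose morphisms $u_N: C_N \rightarrow C_{N+1}$ compatible with the latter inclusions.

We claim that $\iota(u_N) = 0$. Since $\iota(d_N)$ is split injective, $\iota Q_N \rightarrow \iota C_N$ is split surjective. It is therefore enough to see that $\iota Q_N \rightarrow \iota Q_{N+1} \rightarrow \iota C_{N+1}$ vanishes. That holds because the first of these two maps factors through $\iota P_{N+1}$. By Theorem \ref{th:localization}, it follows that $u_N$ induces the zero map on $\Hom^*(U_i,-)$ for every $i$.

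On the other hand, the morphism $c_0 \rightarrow Q_N \rightarrow C_N$ is nonzero for every $N$. Otherwise the inclusion $c_0 \rightarrow Q_N$ would factor through $P_N$, and $\Hom(c_0,P_N) = 0$ by \eqref{eq:directed}.

Suppose that $c_0$ becomes zero in the wrapped category. Then it is a direct summand of an iterated extension of some number $N$ of shifted copies of the $U_i$. By induction on $N$, any morphism out of such an object is annihilated by a composition of $N$ maps which vanish on all the $\Hom^*(U_i,-)$. Hence $c_0 \rightarrow C_1 \rightarrow \cdots \rightarrow C_{N+1}$ is zero, which is a contradiction.
\end{proof}

\section{$(A_m)$ Milnor fibres\label{sec:milnor}}

For $n = 1$, the Milnor fibre is a surface $F$, the double cover of the plane branched over the marked points. The sphere associated to a path $\delta$ is its preimage, a simple closed curve which we denote by $C_\delta$. In every dimension, the Dehn twist along the sphere of $\delta$ acts on the other spheres as the half-twist along $\delta$ acts on paths \cite[Lemma 7.1]{ms}. Moreover,
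\begin{equation} \label{eq:ranks}
\dim HF^*(S_\delta,S_{\delta'}) = 2I(\delta,\delta') = \dim HF^*(C_\delta,C_{\delta'}).
\end{equation}
Here $I$ is the geometric intersection number, with common endpoints counted as $1/2$. The first equality is \cite[Theorem 1.3]{ks}. The second holds because paths in minimal position lift to curves in minimal position.

\begin{lemma} \label{th:reduction}
Take paths $\delta,\delta_1,\dots,\delta_k$. If the canonical morphism
\[
C_\delta \longrightarrow T_{C_{\delta_1}} \cdots T_{C_{\delta_k}} C_\delta
\]
vanishes in $F$, then so does $S_\delta \rightarrow T_{S_{\delta_1}} \cdots T_{S_{\delta_k}} S_\delta$ in $M_m$, for every $n \geq 2$.
\end{lemma}

\begin{proof}
Consider the $m$ spheres associated to the segments from $a-1$ to $a$. If gradings are forgotten, their Floer cohomology algebra $Z$ is independent of $n \geq 1$. For $n \geq 2$, the underlying $A_\infty$-algebra is formal \cite[Lemma 4.21]{seidel-thomas}. For $n = 1$, let $\cC$ be a minimal strictly unital $\Z$-graded model for it, with operations $\mu^d$.

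Put $R = (\Z/2)[[\hbar]]$, and let $K$ be its field of fractions. The operations $\hbar^{d-2}\mu^d$ define an $A_\infty$-category $\cC_R$ over $R$. Its reduction at $\hbar = 0$ is $Z$, with no higher operations. After tensoring with $K$ it becomes isomorphic to $\cC \otimes K$, by the map which multiplies morphisms of degree $i$ by $\hbar^i$.

Every path is the image of the segment from $0$ to $1$ under a positive braid, since the full twist acts trivially on paths. Choose such braid words for $\delta$ and the $\delta_j$, and apply the corresponding twists to the first object of $\cC_R$. This gives twisted complexes $X, V_1,\dots,V_k$ over $\cC_R$. Let $X' = T_{V_1} \cdots T_{V_k} X$, and let $s: X \rightarrow X'$ be the canonical cocycle. All these constructions commute with base change, and with forgetting gradings. Over $K$, they give the morphism in $F$ with scalars extended. At $\hbar = 0$, after forgetting gradings, they give the morphism in $M_m$.

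Now $\hom(X,X')$ is a finite complex of free $R$-modules. By \eqref{eq:ranks}, its cohomology has the same dimension at $\hbar = 0$ as over $K$. The universal coefficient theorem shows that its cohomology over $R$ is torsion-free. Since $[s]$ vanishes over $K$, it vanishes over $R$, and hence at $\hbar = 0$.
\end{proof}

\section{Triangles\label{sec:triangles}}

Regard the plane as an orbifold with cone points of order two at the marked points, and cut it along the radial rays from those points to infinity. We realize the result as a regular ideal polygon $\Pi$ in the hyperbolic plane $\bH$, with sides numbered $0,\dots,m$. The orbifold fundamental group is
\[
G = \langle x_0,\dots,x_m \;|\; x_c^2 = 1 \rangle,
\]
where $x_c$ is the half-turn about the midpoint of side $c$. The surface $F$ is the quotient of $\bH$ by the subgroup $G^+$ of words of even length.

In this section, a \emph{curve} is the closed geodesic in $F$ isotopic to some $C_\delta$. Its \emph{leaves} are its lifts to $\bH$. Call a geodesic in $\bH$ \emph{simple} if it crosses none of its $G$-translates, and neither of its endpoints is a parabolic fixed point. Leaves of curves are simple. Triangulate $\Pi$ by diagonals, and extend this to a $G$-invariant ideal triangulation of $\bH$. Its \emph{edges} project to properly embedded arcs in $F$, and $2m-1$ of them lie in $\Pi$.

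Three geodesics form a \emph{positive triple} $(\ell,\ell',\ell'')$ if their endpoints are distinct, and occur on the circle at infinity in the cyclic order $\ell,\ell',\ell'',\ell,\ell',\ell''$. We orient the circle so that these are the triples bounding the triangles counted by the Floer product. Floer theory on a surface is combinatorial and isotopy invariant (see \cite[Section 13]{book} and \cite{abouzaid}), and geodesics bound no bigons. This gives the following description.

If $X$ and $X'$ are distinct curves, $HF^*(X,X')$ is the space of $G^+$-invariant $\Z/2$-valued functions on pairs $(\ell,\ell')$ of crossing leaves. For three distinct curves, the product is
\begin{equation} \label{eq:product}
(g' \circ g)(\ell,\ell'') = \sum_{(\ell,\ell',\ell'') \text{ positive}} g'(\ell',\ell'')\, g(\ell,\ell').
\end{equation}
The same holds if the first curve is replaced by the image of an edge. The ring $HF^*(X,X)$ is spanned by the identity and by a class $x$ of square zero, which acts trivially on the Floer cohomology of $X$ with any edge or any other curve. For $g \in HF^*(X,X')$ and $g' \in HF^*(X',X)$, the coefficient of $x$ in $g' \circ g$ is the sum of $g'(\ell',\ell)g(\ell,\ell')$ over $G^+$-orbits of crossing pairs.

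Fix an edge $e$. It divides the circle at infinity into two closed arcs $I$ and $I'$, each ordered by the orientation. A geodesic crossing $e$ is a point in the interior of $I \times I'$. Write $\ell <_e \ell'$ if both coordinates of $\ell$ are smaller than those of $\ell'$. Equivalently, $(e,\ell,\ell')$ is a positive triple. The vector space
\[
R_e(X) = HF^*(e,X)
\]
has a basis consisting of the leaves of $X$ which cross $e$. For distinct curves, the matrix of the map $R_e(g)$ induced by $g \in HF^*(X,X')$ is
\begin{equation} \label{eq:matrix}
R_e(g)(\ell,\ell') = \begin{cases} g(\ell,\ell') & \text{if $\ell <_e \ell'$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
For $X = X'$, the map $R_e(g)$ is zero or the identity. This is a geometric version of the ordering of strings in representation theory, as used in \cite{crawley-boevey}. Call $g$ \emph{radical} if $R_e(g) = 0$ for all edges $e$.

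\begin{lemma} \label{th:radical}
If $g \in HF^*(X,X')$ and $g' \in HF^*(X',X'')$ are radical, then $g' \circ g = 0$.
\end{lemma}

\begin{proof}
Two crossing leaves pass through a common triangle of the triangulation. Each crosses two of its three edges, so they cross a common edge $e$. Suppose that the three curves are distinct, and take a nonzero term in \eqref{eq:product}. Label the endpoints $a_0,\dots,a_5$ in cyclic order, so that $\ell = a_0a_3$, $\ell' = a_1a_4$ and $\ell'' = a_2a_5$. Since $g$ is radical and $g(\ell,\ell') \neq 0$, a common edge $e$ of $\ell$ and $\ell'$ satisfies $\ell' <_e \ell$. This says that $e$ joins the arc $(a_0,a_1)$ to $(a_3,a_4)$. In the same way, some edge joins $(a_1,a_2)$ to $(a_4,a_5)$. These two edges cross, which is impossible.

If $X = X'$ or $X' = X''$, the corresponding morphism is a multiple of $x$, and the claim is clear. Finally, suppose that $X = X'' \neq X'$. The product is radical, hence a multiple of $x$. For any crossing pair with common edge $e$, we have $\ell <_e \ell'$ or $\ell' <_e \ell$, so one of $g(\ell,\ell')$ and $g'(\ell',\ell)$ vanishes. The coefficient of $x$ is therefore zero.
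\end{proof}

By a \emph{lamination} we mean a closed $G$-invariant set of disjoint simple geodesics in $\bH$. Let $\PML$ be the space of projective measured laminations on the plane punctured at the marked points. Each point of $\PML$ lifts to $F$, and the support of the lift is a lamination in our sense, which we denote by the same letter. A path defines a point of $\PML$, by taking the boundary of a thin neighbourhood. If paths converge to a minimal filling $\lambda \in \PML$, the lengths of the associated curves tend to infinity, and every leaf of $\lambda$ is a limit of leaves of those curves.

A \emph{box} for $e$ is a product $J \times J'$ of closed subintervals of $I$ and $I'$. A lamination \emph{passes above} the box if it has a leaf crossing $e$ whose coordinates are larger than $\max J$ and $\max J'$, respectively. It \emph{passes below} the box if it has such a leaf with coordinates smaller than $\min J$ and $\min J'$.

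\begin{definition}
A sequence $(\lambda_1,\dots,\lambda_{2k})$ of laminations \emph{sweeps} the edge $e$ if the simple geodesics crossing $e$ can be covered by finitely many boxes, each with the following property. Either one of $\lambda_1,\dots,\lambda_k$ passes above the box, or one of $\lambda_{k+1},\dots,\lambda_{2k}$ passes below it.
\end{definition}

\begin{proposition} \label{th:sweep}
Suppose that $\lambda_1,\dots,\lambda_{2k} \in \PML$ are minimal and filling, and sweep every edge in $\Pi$. Then there are neighbourhoods of the $\lambda_j$ such that, if $V_j = C_{\delta_j}$ for paths $\delta_j$ in those neighbourhoods, the canonical morphism
\[
X \longrightarrow T_{V_{2k}} \cdots T_{V_1} X
\]
is radical for every curve $X$.
\end{proposition}

\begin{proof}
By $G$-invariance, the same neighbourhoods will work for an edge and for all its translates. So fix an edge $e$ in $\Pi$, and a covering by boxes as in the definition.

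Take a box $J \times J'$ and a leaf $v_\infty$ of $\lambda_j$ above it. Let $\Omega$ be the compact subset of the circle formed by the part of $I$ up to $\max J$ and the part of $I'$ up to $\max J'$. It does not contain the endpoints of $v_\infty$. If $\delta_j$ is close to $\lambda_j$, then $V_j$ has a leaf $v$ close to $v_\infty$, which still lies above the box. The stabilizer of $v$ in $G^+$ is generated by a translation along $v$ by the length of $V_j$, which is large. Hence each nontrivial element $h$ of the stabilizer moves $\Omega$ into a small neighbourhood of an endpoint of $v$. In particular,
\begin{equation} \label{eq:translate}
\text{if $\ell$ has both endpoints in $\Omega$, and $h \neq 1$, then $h\ell$ does not cross $e$.}
\end{equation}
The same reasoning applies to a leaf below the box, with $\Omega$ formed by the parts of $I$ and $I'$ from $\min J$ and $\min J'$ onwards. Choose the neighbourhoods so that this holds for each of the finitely many boxes. These choices do not involve $X$.

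Write $X_0 = X$ and $X_j = \tau_{V_j}(X_{j-1})$, with canonical morphisms $g_j: X_{j-1} \rightarrow X_j$. Suppose that $R_e(g_{2k} \circ \cdots \circ g_1) \neq 0$. Then there are leaves $\ell_j$ of $X_j$ such that every matrix entry $R_e(g_j)(\ell_{j-1},\ell_j)$ is nonzero. By \eqref{eq:matrix},
\[
\ell_0 \leq_e \ell_1 \leq_e \cdots \leq_e \ell_{2k}.
\]
The middle leaf $\ell_k$ is simple, so it lies in one of our boxes.

Suppose that $\lambda_j$ passes above that box, for some $j \leq k$, and let $v$ be the leaf of $V_j$ chosen above. Then $\ell_j <_e v$, and the endpoints of $\ell_j$ lie in $\Omega$. Let $f' \in HF^*(X_j,V_j)$ be the indicator function of the orbit of $(\ell_j,v)$. By \eqref{eq:matrix} and \eqref{eq:translate}, the coefficient of $v$ in $R_e(f')(y)$ equals the coefficient of $\ell_j$ in $y$, for all $y \in R_e(X_j)$. Since $f' \circ g_j = 0$ by \eqref{eq:ghost}, we find that $R_e(g_j)(\ell_{j-1},\ell_j) = 0$, a contradiction.

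Otherwise $\lambda_j$ passes below the box for some $j > k$, and we have a leaf $v$ of $V_j$ with $v <_e \ell_{j-1}$. Let $f \in HF^*(V_j,X_{j-1})$ be the indicator function of the orbit of $(v,\ell_{j-1})$. As before, $R_e(f)(v) = \ell_{j-1}$. Since $g_j \circ f = 0$, the map $R_e(g_j)$ annihilates $\ell_{j-1}$, which is again a contradiction.
\end{proof}

\section{Laminations\label{sec:laminations}}

Call a lamination \emph{maximal} if each of its complementary regions in $\bH$ is an ideal triangle or a \emph{cusp region}. The latter means that, in an upper half-plane model where $z \mapsto z+1$ belongs to $G$, the region consists of the points above all the semicircles from $i$ to $i+1$, for $i \in \Z$.

\begin{lemma} \label{th:no-tie}
Let $\lambda$ be maximal, and let $J \times J'$ be a box for $e$ which contains a simple geodesic. If no leaf of $\lambda$ crossing $e$ has an endpoint in $J \cup J'$, then $\lambda$ passes above or below the box.
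\end{lemma}

\begin{proof}
Let $\ell$ be a simple geodesic in the box, and suppose that the conclusion fails. Then the leaves of $\lambda$ which cross $e$ are disjoint from $\ell$, and share no endpoint with it. The point $\ell \cap e$ therefore lies in a complementary region of $\lambda$.

If the region is a triangle, $e$ leaves it through two of its sides. These lie on opposite sides of $\ell$, so they have no endpoint in common, which is absurd. If it is a cusp region, use the half-plane model above, in which $\ell$ is a semicircle. Follow $e$ from $\ell \cap e$ into the inside of that semicircle, until it leaves the region. It does so through a leaf from $i$ to $i+1$, which must lie strictly inside $\ell$. Hence $\ell$ has diameter greater than $1$, and crosses its translate under $z \mapsto z+1$. This contradicts simplicity.
\end{proof}

The translates of $\Pi$ tile $\bH$, and the dual graph is the Cayley tree of $G$. An oriented leaf of a lamination determines a line in that tree, and so a bi-infinite reduced word in $x_0,\dots,x_m$. A finite word \emph{occurs} in $\lambda$ if it is a subword of one of these. Braids act on laminations through the automorphisms
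\[
\sigma_a: \quad x_{a-1} \longmapsto x_{a-1}x_ax_{a-1}, \quad x_a \longmapsto x_{a-1}, \quad x_c \longmapsto x_c \;\; (c \neq a-1,a).
\]
We need three elementary facts about words. The first is a form of the Birman--Series bound \cite{birman-series}.

\begin{lemma} \label{th:complexity}
At most $(m+1)^2 K$ words of length $K$ occur in any given lamination.
\end{lemma}

\begin{proof}
The oriented leaves which enter $\Pi$ through side $c$ are linearly ordered along that side. They are disjoint, so their initial endpoints vary monotonically, and so do their final endpoints. Hence the word formed by the last $K$ letters before entering $\Pi$ takes each of its values on an interval. The next letter has the same property, and takes at most $m$ values. The number of values of the pair therefore exceeds the number of values of the word by less than $m$. Now sum over $c$, and use induction on $K$.
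\end{proof}

\begin{lemma} \label{th:twist}
For every word $w$ of length at least $m+4$, there is an $a \in \{1,\dots,m\}$ with the following property. For any lamination $\lambda$, there are at most two integers $t$ such that $w$ occurs in $\sigma_a^t(\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $w$ occurs in some lamination. An \emph{odd $a$-syllable} is a subword of odd length in the letters $x_{a-1},x_a$, which is both preceded and followed by a letter other than those two.

We first show that $w$ contains an odd $a$-syllable for some $a$. Suppose not, and consider the letters of $w$ other than the first and last. Such a letter $x_c$ must be adjacent to $x_{c-1}$ if $c > 0$, and to $x_{c+1}$ if $c < m$. Now take a letter $x_0$ which is at least two places away from each end. Its neighbours cannot both be $x_1$, since we would then have the subword $x_2x_1x_0x_1x_2$. It cannot be adjacent to $x_c$ with $1 < c < m$ either. So its neighbours are $x_1$ and $x_m$. The same reasoning applies to $x_m$. It follows that $w$ contains $m+2$ consecutive letters whose indices steadily increase, or steadily decrease, by $1$ modulo $m+1$. A leaf with this subword crosses $m+2$ consecutive sides of tiles which end at one parabolic point. The stabilizer of that point shifts these sides by $m+1$ places, so the leaf crosses one of its translates. This is a contradiction.

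Fix such an $a$. Identify the dihedral group $\langle x_{a-1},x_a \rangle$ with the vertex set $\Z$ of its Cayley graph, so that $x_{a-1} = -1$ and $x_a = 1$. The automorphism $\sigma_a$ fixes the even elements and subtracts $2$ from the odd ones. It acts on bi-infinite words one syllable at a time, without cancellation. It is therefore enough to show that the odd $a$-syllables occurring in a given lamination take at most two values.

The tiles indexed by $\Z$ form a strip. The sides of the even tiles which lie on the boundary of the strip are all on one of its two boundary components, and those of the odd tiles are on the other. A leaf with an odd syllable $i$ has a translate which enters the strip at tile $0$ and leaves it at tile $i$. A leaf with an odd syllable $i' \geq i+4$ has a translate which enters at tile $-2$ and leaves at tile $i'-2 > i$. These two would cross. Hence any two odd syllables differ by at most $2$.
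\end{proof}

The last fact is a quantitative version of bounded cancellation \cite{cooper}.

\begin{lemma} \label{th:cancellation}
Suppose that the braids $\gamma$ and $\gamma^{-1}$ take each $x_c$ to a word of length at most $A$. For every word $w$ of length at least $A(K + 4A^3)$, there is a word $w'$ of length at least $K$ such that, whenever $w$ occurs in $\gamma(\lambda)$, $w'$ occurs in $\lambda$.
\end{lemma}

\begin{proof}
The automorphism $\phi = \gamma^{-1}$ changes distances in the Cayley tree by a factor of at most $A$. Let $\Lambda$ be a line through $1$ and $w$ which belongs to a leaf of $\gamma(\lambda)$. Joining the images of its vertices by segments gives a bi-infinite path, whose ends are those of a line $\Lambda'$ belonging to a leaf of $\lambda$.

For a vertex $u$ of $\Lambda$, let $q$ be the point of $\Lambda'$ closest to $\phi(u)$. Both halves of the path starting at $\phi(u)$ pass through $q$. Hence $u$ lies between two vertices $u_\pm$ of $\Lambda$ whose images are within $A/2$ of $q$. Then $d(u_-,u_+) \leq A^2$, and therefore $d(\phi(u),q) \leq 2A^3$. Applying this to $u = 1$ and $u = w$, we see that $\Lambda'$ contains the segment from $1$ to $\phi(w)$, except possibly for $2A^3$ edges at each end. Let $w'$ be the word read along what remains.
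\end{proof}

\section{Random braids\label{sec:random}}

Let $g_1,g_2,\dots$ be independent letters, each uniformly distributed among the $2m$ generators $\sigma_a^{\pm 1}$.

\begin{theorem}[Kaimanovich--Masur, Gadre--Maher] \label{th:limit}
Almost surely, there is a minimal filling $\lambda \in \PML$ such that $g_1 \cdots g_L(\delta) \rightarrow \lambda$ for every path $\delta$. The associated lamination in $\bH$ is almost surely maximal.
\end{theorem}

To explain the attribution, note that the braid group maps onto a finite index subgroup of the mapping class group of the sphere with $m+2$ punctures. Convergence to a uniquely ergodic limit is the theorem of \cite{kaimanovich-masur}. By \cite[Theorem 1.1]{gadre-maher}, the Teichm\"uller geodesic determined by a bi-infinite sample path almost surely lies in the principal stratum. Poincar\'e recurrence for the shift on sample paths shows that this geodesic returns infinitely often to a compact subset of the stratum. A saddle connection in the limit foliation would shrink along the geodesic, so there are none. The foliation thus has three-pronged singularities, one-pronged punctures, and no saddle connections. The marked points become regular points in $F$, and straightening the lifted foliation gives a maximal lamination.

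Let $\nu$ be the law of $\lambda$. It is stationary: if $\lambda$ has law $\nu$ and $g$ is an independent random letter, then $g(\lambda)$ has law $\nu$. Below, $C_1,C_2,C_3$ are constants independent of $m$.

\begin{proposition} \label{th:no-heavy-word}
There is a $K \leq m^{C_2}$ such that every word of length $K$ occurs in $\lambda$ with probability at most $1/6$.
\end{proposition}

\begin{proof}
Let each of the $2m$ generators be emitted by an independent Poisson process of rate $1$, and let $\gamma$ be the product, in order, of the letters emitted up to time $1$. By stationarity, if $\lambda$ has law $\nu$ and is independent of $\gamma$, then $\gamma(\lambda)$ has law $\nu$. Set $q = e^{-6}/23!$.

A \emph{chain} is a sequence of emissions at increasing times, in which consecutive indices $a$ differ by at most $1$. The expected number of chains of length $d+1$ is at most $2m \cdot 6^d/(d+1)!$. We can therefore choose $d \leq C_1 \log m$ so that, except with probability $q/24$, there is no chain longer than $d$. In that case, sort the letters according to the length of the longest chain which ends with them. This only interchanges commuting letters, and writes $\gamma$ as a product of at most $d$ factors, each of which is a product of generators with pairwise non-adjacent, distinct indices. Each factor and its inverse take the $x_c$ to words of length at most $3$. Hence Lemma \ref{th:cancellation} applies to $\gamma$, with $A = 3^d$.

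Put $K_0 = m+4$ and $K_{i+1} = A(K_i + 4A^3)$. Let $p_i$ be the supremum, over all words $w$ of length at least $K_i$, of the probability that $w$ occurs in $\lambda$. Take a word $w$ of length at least $K_{i+1}$, and let $a$ be as in Lemma \ref{th:twist}. For $1 \leq t \leq 24$, consider the event that $\sigma_a$ is emitted exactly $t$ times, and that none of $\sigma_a^{-1}$, $\sigma_{a-1}^{\pm 1}$, $\sigma_{a+1}^{\pm 1}$ is emitted. It has probability at least $e^{-6}/24! = q/24$. On that event $\gamma = \sigma_a^t \gamma_0$, where the conditional law of $\gamma_0$ does not depend on $t$.

The law of $\gamma$ is therefore the sum of two measures. The first has mass $q$, and describes $\sigma_a^t\gamma_0$ with $t$ uniform in $\{1,\dots,24\}$ and independent of $\gamma_0$. By Lemma \ref{th:twist}, applied to $\gamma_0(\lambda)$, it contributes at most $q/12$ to the probability that $w$ occurs in $\gamma(\lambda)$. The second has mass $1-q$. By Lemma \ref{th:cancellation}, it contributes at most $(1-q)p_i + q/24$. Hence
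\[
p_{i+1} \leq (1-q)p_i + q/8,
\]
which gives $p_i \leq 1/8 + (1-q)^i$. This is at most $1/6$ for some $i$ independent of $m$. Since $A$ is bounded by a fixed power of $m$, so is $K = K_i$.
\end{proof}

\begin{corollary} \label{th:partition}
The circle at infinity can be divided into at most $m^{C_3}$ closed arcs, with the vertices of $\Pi$ among the division points, so that the following holds for each arc. The probability that $\lambda$ has a leaf which meets $\Pi$ and ends in that arc is at most $1/3$.
\end{corollary}

\begin{proof}
Say that an arc is \emph{hit} if there is such a leaf. Take $K$ as in Proposition \ref{th:no-heavy-word}. For a reduced word $w$ of length $K$, let $J_w$ be the closed arc cut off by the last side which one crosses in going from $\Pi$ to $w\Pi$. These arcs subdivide the circle. If $J_w$ is hit then $w$ occurs, so this has probability at most $1/6$. By Lemma \ref{th:complexity}, at most $(m+1)^2K$ of the $J_w$ are hit by any one lamination.

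Starting at each vertex of $\Pi$, merge consecutive arcs $J_w$ until the probability of being hit exceeds $1/6$, or until the next vertex is reached. Then begin a new arc, and continue. Each resulting arc is hit with probability at most $1/3$, and all but $m+1$ of them with probability more than $1/6$. The expected number of arcs which are hit is at most $(m+1)^2K$. Hence there are at most $6(m+1)^2K + m+1$ arcs.
\end{proof}

\section{Conclusion\label{sec:conclusion}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take the words $\beta_j$ to be the initial segments of $r$ independent infinite random words. Their limits $\lambda_1,\dots,\lambda_r$ are independent, with law $\nu$, and almost surely maximal. There are only finitely many straight segments, so $\delta_j \rightarrow \lambda_j$ as $L \rightarrow \infty$, uniformly in the choice of $\epsilon_j$.

Let $e$ be an edge in $\Pi$. The arcs from Corollary \ref{th:partition} give at most $m^{2C_3}$ boxes for $e$. Discard those which contain no simple geodesic. For each remaining box, the assumption of Lemma \ref{th:no-tie} holds with probability at least $1/3$. Hence at least one of the two events, that $\lambda$ passes above the box and that it passes below, has probability at least $1/6$. It follows that $2k$ independent laminations with law $\nu$ sweep every edge in $\Pi$, except with probability at most
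\[
(2m-1)\, m^{2C_3}\, (5/6)^k.
\]

Put $k = \lfloor r/8 \rfloor$; we may assume that $k \geq 1$. Divide the indices $1,\dots,8k$ into four consecutive blocks of length $2k$, and read each block in decreasing order. For a suitable $C$, the probability that all four blocks sweep every edge is at least $1 - m^C(5/6)^{r/8}$. Suppose that they do, and that $L$ is so large that the $\delta_j$ lie in the neighbourhoods provided by Proposition \ref{th:sweep}.

Consider the vanishing cycles $C_{\delta_j}$ in $F$. The canonical morphism associated to each block is radical, whichever curve it starts from. By Lemma \ref{th:radical}, the morphism associated to two adjacent blocks is zero. Hence $s_{[1,4k]}(C_\delta)$ and $s_{[4k+1,r]}(C_\delta)$ vanish for every path $\delta$. Lemma \ref{th:reduction} gives the same conclusion for the spheres $S_\delta \subset M_m$. Proposition \ref{th:criterion}, with $\mathcal{S}$ the class of all objects isomorphic to shifts of these spheres, now shows that $SH^*(E) \neq 0$.

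We have shown that on an event of the stated probability, $SH^*(E) \neq 0$ for all sufficiently large $L$ and all choices of the $\epsilon_j$. The theorem follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:ball}]
The fibre $M_m$ is homotopy equivalent to a wedge of $m$ spheres of dimension $n$. For even $n$, the group $H_n(M_m)$ is the $(A_m)$ root lattice, and Dehn twists act on it by reflections. The action of the braid group therefore factors through the symmetric group, and up to sign, $[S_\delta]$ depends only on the endpoints of $\delta$. Our vanishing cycles thus form a basis of $H_n(M_m)$. Since $E$ is obtained by attaching $(n+1)$-handles along them, it is simply connected and acyclic. It is the interior of a compact manifold of dimension $2n+2 \geq 6$ whose handles have index at most $n+1$, so the boundary of that manifold is simply connected as well. By the $h$-cobordism theorem, the manifold is a ball.
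\end{proof}

\begin{proof}[Proof of Corollary \ref{th:exotic}]
Because $H^1(E;\R) = 0$, any symplectomorphism from $E$ to standard $\R^{2n+2}$ would be exact, and would preserve symplectic cohomology (see \cite{biased} and \cite[Section 2]{abouzaid-seidel}). The standard structure has zero symplectic cohomology. Now apply Lemma \ref{th:ball} and Theorem \ref{th:main} with $r = m$.
\end{proof}

\end{document}
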